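# Nonextensive Specific Heat of the Morse Oscillator: Number and Position of the Schottky Peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the Schottky anomaly of the quantum Morse oscillator in Tsallis statistics with $0<q<1$, keeping the spectrum discrete. The partition function is given by a hypergeometric function with an error of at most $1/2$, for all temperatures and all anharmonicities $x_e$. We then count the peaks of the specific heat. An oscillator with $N$ bound states has exactly $N-1$ peaks for $q\le 1/2$. For $1/2<q\le 3/4$ their number grows like an explicit constant times $x_e^{-(1-q)/q}$ as $x_e\to0$, and for $q>3/4$ it stays bounded. For $q\ge 6/7$ and weak anharmonicity there is exactly one. In the deep-well limit the internal energy obeys a Riccati equation, which shows that the limiting specific heat has a single peak for every $q$. This peak is pinned at $k_BT=(1-q)D_e$, with $D_e$ the dissociation energy, exactly when $q\le1/2$. It is infinite exactly when $q\le 1/3$. All results are derived analytically.

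## 1. Introduction

Tsallis statistics [1,2] replaces the Boltzmann–Gibbs weight by a power law controlled by a parameter $q$. For $q<1$ the weight vanishes above a cutoff energy proportional to the temperature. A quantum system that is heated therefore acquires its levels one at a time.

The harmonic oscillator has been studied in this framework since the work of Ito and Tsallis [3], recently by Ishihara [4]. Irregular behavior caused by the cutoff is well known for small $q$ [3,5,6]. The Morse oscillator [7] adds a second energy scale, the dissociation energy. Its Boltzmann–Gibbs thermodynamics was treated in [8,9], and Schottky anomalies due to its finite spectrum were reported in [10]. Conditions for two-peak anomalies in multilevel systems were examined in [11].

The closest earlier work is that of Goswami [12], who applied Tsallis statistics to the Morse oscillator. That paper gives continuum approximations in two temperature ranges and identifies a temperature scale proportional to $1-q$. It also finds numerically a Schottky-type peak that moves with $q$. The approximations have no error bounds, and the integral behind the moderate-temperature formula, Eq. (18) of [12], diverges for every $q<1$. The number, position and height of the peaks are not determined analytically.

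In this work, we give a formula for the partition function that is valid at all temperatures, and we determine the structure of the anomaly. The main result concerns the number $M$ of peaks of the quantum specific heat.

| Range of $q$ | Number of peaks |
|---|---|
| $0<q\le 1/2$ | $M=N-1$ for every $x_e$ |
| $1/2<q\le 3/4$ | $M\sim (K_q/x_e)^{(1-q)/q}$ as $x_e\to0$, with $K_q$ explicit |
| $3/4<q<1$ | $M$ is bounded uniformly in $x_e$ |
| $q=4/5$, $q=5/6$, $6/7\le q<1$ | $M=1$ for small $x_e$ |

We treat the Tsallis sums as Riesz means of the spectrum, and we borrow three standard tools. The first is the integral relation between Riesz means of different orders, as used by Aizenman and Lieb [13]. The second is Navot's Euler–Maclaurin formula for singular summands [14]; the periodic remainders it produces are familiar in spectral theory [15,16]. The third is the counting of sign changes from the theory of total positivity [17].

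Section 2 fixes the formalism and the model. Section 3 treats the partition function, the peaks at arbitrary anharmonicity and the deep-well limit. Section 4 derives the counting law. Section 5 discusses observable effects, and Section 6 concludes.

## 2. Tsallis Formalism and Model System

### 2.1. Canonical distribution and thermodynamic quantities

Let $0<q<1$ and $\beta=1/k_BT$. We use the canonical distribution of [12] and the normalized average [2], on which Eq. (30) of [12] is based:

$$
p_n=\frac{[1-(1-q)\beta E_n]_+^{1/(1-q)}}{Z_q},\qquad U_q=\frac{\sum_n p_n^qE_n}{\sum_n p_n^q},\qquad C_q=\frac{dU_q}{dT}.
$$

Throughout, $T$ is the temperature that appears in $p_n$. We define an exponent, the cutoff energy and the Riesz means by

$$
s=\frac{q}{1-q},\qquad \mu=\frac{k_BT}{1-q},\qquad R_a(\mu)=\sum_{E_n<\mu}X_n^a,\qquad X_n=\mu-E_n .
$$

Between levels $R_a'=aR_{a-1}$, so

$$
Z_q=\frac{R_{s+1}}{\mu^{s+1}},\qquad U_q=\mu-\frac{R_{s+1}}{R_s},\qquad \frac{C_q}{k_B}=s(s+1)(Q_s-1),\qquad Q_s=\frac{R_{s+1}R_{s-1}}{R_s^2}. \tag{1}
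$$

The specific heat vanishes for $E_0<\mu<E_1$, so we consider $\mu\ge E_1$. A *peak* is a local maximum of $C_q$. At a discontinuity we give $C_q$ its limit from the right, which may be $+\infty$.

### 2.2. Model system: the Morse oscillator

Let $\omega_0$ be the vibrational frequency, $x_e=\hbar\omega_0/4D_e$ and $\lambda=1/(2x_e)$. The bound levels are [7]

$$
E_n=\hbar\omega_0\Big[(n+\tfrac12)-\frac{(n+\frac12)^2}{2\lambda}\Big]=D_e(1-y_n^2),\qquad y_n=1-\frac{n+\frac12}{\lambda}>0 .
$$

There are $N=\lceil\lambda-\frac12\rceil$ of them, and we assume $N\ge2$. As in [12], only bound states are included. The cutoff reaches $D_e$ at

$$
k_BT_c=(1-q)D_e ,
$$

and we write $z=T/T_c=\mu/D_e$. The deep-well limit is $x_e\to0$ at fixed $z$.

## 3. Analytical Results

### 3.1. Partition function at all temperatures

We first compare $R_a$ with the integral

$$
J_a(z)=\int_0^1(z-1+y^2)_+^a\,dy ,
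$$

whose integrand is taken to be zero where the bracket is not positive. Substituting $\epsilon=1-y^2$ gives Euler's integral for the hypergeometric function. For $a>-1$,

$$
z^{-a}J_a(z)=\begin{cases}\dfrac{z}{2(a+1)}\,{}_2F_1(\tfrac12,1;a+2;z),& z<1,\\[2mm] {}_2F_1(-a,1;\tfrac32;1/z),& z>1.\end{cases} \tag{2}
$$

For $a>-1/2$ both series converge absolutely at $z=1$. Hence $J_a$ is continuous there, with $J_a(1)=1/(2a+1)$. For $a\le-1/2$, Fatou's lemma gives $J_a(z)\to\infty$ as $z\to1$.

Let $a\ge0$. Then $\mu^{-a}R_a=\sum_nF(n+\frac12)$, where

$$
F(x)=z^{-a}\big[z-1+(1-x/\lambda)^2\big]_+^a
$$

is nonincreasing on $[0,\lambda)$ and takes values in $[0,1]$. Such a function is an average of indicator functions of intervals $[0,t)$ with $t\le\lambda$. The number of points $n+\frac12$ in $[0,t)$ differs from $t$ by at most $\frac12$. Therefore

$$
\big|\mu^{-a}R_a-\lambda z^{-a}J_a(z)\big|\le\tfrac12\qquad(a\ge0). \tag{3}
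$$

Taking $a=s+1$ gives the partition function.

**Result 1.** *For all $0<q<1$, all $x_e$ and all $T>0$, we have $|Z_q-Z_q^{\rm cl}|\le\frac12$, where*

$$
Z_q^{\rm cl}=\begin{cases}\dfrac{k_BT}{(2-q)\hbar\omega_0}\;{}_2F_1\Big(\dfrac12,1;\dfrac{3-2q}{1-q};\dfrac{T}{T_c}\Big),&T\le T_c,\\[3mm] \dfrac1{2x_e}\;{}_2F_1\Big(-\dfrac1{1-q},1;\dfrac32;\dfrac{T_c}{T}\Big),&T\ge T_c .\end{cases}
$$

The constant $\frac12$ is optimal, since it is approached as $T\to\infty$ when $\lambda-\frac12$ is an integer. For $\hbar\omega_0\ll k_BT\ll k_BT_c$ the partition function is linear in $T$. This replaces the $T^{1/2}$ scaling proposed in [12].

### 3.2. Slope of the specific heat

To locate the peaks we need the sign of $dC_q/dT$. Put $b_a=aR_{a-1}/R_a$, the logarithmic derivative of $R_a$. By (1), the slope has the sign of

$$
\Phi_s=\frac{d\ln Q_s}{d\mu}=b_{s+1}-2b_s+b_{s-1}. \tag{4}
$$

For $\mu>E_1$, summing over the levels below $\mu$,

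$$
W_a:=R_{a-1}R_{a+1}-R_a^2=\sum_{i<j}(X_iX_j)^{a-1}(X_i-X_j)^2>0 .
$$

In these terms (4) reads

$$
R_s\Phi_s=(s-1)\frac{W_{s-1}}{R_{s-1}}-(s+1)\frac{W_s}{R_{s+1}}. \tag{5}
$$

This has three consequences.

**(a)** If $s\le1$, then $\Phi_s<0$ between levels and above the last level.

**(b)** Suppose $s>1$ and only two levels lie below $\mu$. With $r=X_1/X_0$, we have $\Phi_s>0$ exactly when

$$
(s-1)(1+r^{s+1})>(s+1)\,r\,(1+r^{s-1}).
$$

This holds for small $r$. If $s\ge4$, it holds for all $r\le\frac12$, because $s-1>\frac9{16}(s+1)$. The Morse spacings decrease, so $r\le\frac12$ for $E_1<\mu\le E_2$.

**(c)** If $\mu>D_e$, then $\mu-D_e<X_n<\mu$. Hence $W_{s-1}<W_s/(\mu-D_e)^2$ and $R_{s+1}<\mu^2R_{s-1}$. Since $(s-1)/(s+1)=2q-1$, for $s>1$ we obtain

$$
\Phi_s<0\qquad\text{whenever}\qquad k_BT\ge\tfrac12D_e\big(1+\sqrt{2q-1}\big). \tag{6}
$$

We also need a relation between the orders $s$ and $s-1$. From $b_a'=b_a(b_{a-1}-b_a)$, expansion of both sides gives

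$$
\Phi_s'+(b_{s+1}+b_s-b_{s-1})\Phi_s=b_{s-1}\Phi_{s-1}.
$$

Equivalently,

$$
G_s:=\frac{R_{s+1}R_s}{R_{s-1}}\Phi_s\qquad\text{satisfies}\qquad G_s'=\frac{R_{s+1}R_s}{R_{s-1}}\,b_{s-1}\,\Phi_{s-1}. \tag{7}
$$

For $s>1$, the derivative $G_s'$ therefore has the sign of $\Phi_{s-1}$.

### 3.3. Number of peaks at arbitrary anharmonicity

The next argument applies to any spectrum with $N$ distinct levels. We call $(E_n,E_{n+1})$ a *cell* for $1\le n\le N-1$, with $E_N=\infty$.

*Case $s\le1$.* By (a), $C_q$ decreases strictly in each cell. As $\mu\downarrow E_n$, the sum $R_{s-1}$ diverges if $s<1$, and it jumps upward if $s=1$. The sums $R_s$ and $R_{s+1}$ are continuous. Thus the peaks are exactly the points $\mu=E_1,\dots,E_{N-1}$.

*Case $1<s\le2$.* Now $C_q$ is continuous. By (7) and (a), $G_s$ decreases strictly in each cell, so a cell contains at most one peak. At a level, $G_s$ jumps upward because of the term $R_{s-2}$. Hence no peak lies at a level.

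*Case $s>2$.* Here $G_s$ is continuous and $G_s(E_1)=0$. By (7), it rises and falls on the same intervals as $Q_{s-1}$. By induction there are finitely many such intervals.

A peak of $Q_s$ is a point where $G_s$ passes from positive to negative values. So $G_s$ has a local maximum between $E_1$ and the first peak, and another between any two consecutive peaks. Each of these maxima is a peak of $Q_{s-1}$. Below any given $\mu$, therefore, $Q_s$ has no more peaks than $Q_{s-1}$.

The step $s\to s+1$ corresponds to $q\to1/(2-q)$. We have proved the following.

**Result 2.** *For any spectrum with $N$ distinct levels and any $0<q<1$, the number of peaks below a given $\mu$ is at most the number of excited levels below $\mu$. In particular $M\le N-1$. The number $M$ does not increase when $q$ is replaced by $1/(2-q)$. For $q\le\frac12$ there are exactly $N-1$ peaks, at $k_BT=(1-q)E_n$, and they are infinite for $q<\frac12$.*

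For the Morse oscillator with $q>\frac12$, (b) and (c) also give $M\ge1$.

### 3.4. Specific heat in the deep-well limit

Define

$$
u(z)=z-\frac{J_{s+1}}{J_s},\qquad g=u',\qquad c_q=(s+1)g .
$$

By (1) and (3), $U_q/D_e\to u$ locally uniformly in $z>0$ as $x_e\to0$. For $q\ge\frac12$ we also have $C_q/k_B\to c_q$ locally uniformly. We now determine the shape of $c_q$.

Integrating the $y$-derivative of $y(z-1+y^2)_+^a$ over $[0,1]$ gives

$$
(2a+1)J_a-2(z-1)J_a'=z^a\qquad(a>0,\ z\neq1).
$$

We take $a=s$ and $a=s+1$, use $J_{s+1}'=(s+1)J_s$, and eliminate $z^s/J_s$. With $m=2s+3$, the outcome is the Riccati equation

$$
2z(1-z)g=2z-(3z+m-1)u+mu^2 .
$$

Differentiating it twice, we get

$$
2z(1-z)g'=2-3u+g\,(z-m-1+2mu), \tag{8}
$$

$$
2z(1-z)g''=g'\,(5z-m-3+2mu)+2g\,(mg-1). \tag{9}
$$

*Below $T_c$.* By (2), $u$ is analytic at $z=0$, with $u(0)=0$ and $g(0)=1/(s+2)>1/m$. Equation (9) at $z=0$ then gives $g'(0)>0$. At a first zero of $g'$ in $(0,1)$ we would have $g>1/m$ and $g''\le0$, contradicting (9). Thus $g'>0$ on $(0,1)$.

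*Above $T_c$.* The Cauchy–Schwarz inequality gives $g>0$, so $u<u(\infty)=\frac23$. At a zero of $g'$, equation (8) gives

$$
0<2-3u=g\,(m+1-z-2mu).
$$

If $g\le1/m$, this implies $mu\ge m-1+z>m$, which is impossible. Hence $g>1/m$, and (9) gives $g''<0$. Every critical point in $(1,\infty)$ is thus a nondegenerate maximum, and there is at most one.

*Existence of that maximum.* Let $b_a^{\rm cl}$ and $\Phi_s^{\rm cl}$ denote $b_a$ and $\Phi_s$ with $J_a$ in place of $R_a$. For $z>1$, equation (5) holds with sums replaced by integrals, and so do (a) and (c). If $s\le1$, then $g$ decreases on all of $(1,\infty)$.

For $a>\frac12$ we have $b_a^{\rm cl}(1)=a+1+1/(2a-1)$. Therefore

$$
\lim_{z\to1}\Phi_s^{\rm cl}=\Phi_s^{\rm cl}(1)=\begin{cases}+\infty,&1<s\le\frac32,\\[1mm] \dfrac{8}{(2s+1)(2s-1)(2s-3)},&s>\frac32 .\end{cases}
$$

Together with (6), this shows that for $s>1$ there is a unique maximum $z^*>1$, and that

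$$
\Phi_s^{\rm cl}>0\ \text{ on }(0,z^*),\qquad \Phi_s^{\rm cl}<0\ \text{ on }(z^*,\infty),\qquad (\Phi_s^{\rm cl})'(z^*)<0. \tag{10}
$$

*Behavior as $q\downarrow\frac12$.* Put $\delta=z^*-1$. By (6), $\delta\to0$ as $s\downarrow1$. The peak condition $b^{\rm cl}_{s-1}=2b^{\rm cl}_s-b^{\rm cl}_{s+1}$ then gives $(s-1)J_{s-2}(z^*)\to6-\frac{10}3=\frac83$. On the other hand,

$$
J_{s-2}(1+\delta)=\delta^{s-3/2}\int_0^{\delta^{-1/2}}(1+t^2)^{s-2}dt\sim\frac\pi2\,\delta^{s-3/2}.
$$

So $\delta^{3/2-s}\sim3\pi(s-1)/16$. Taking logarithms shows that $\delta^{s-1}\to1$. Hence $\delta\sim[3\pi(s-1)/16]^2$, where $s-1\sim4(q-\frac12)$.

Finally, the value of $c_q$ at $z=1$ follows from $J_a(1)=1/(2a+1)$.

**Result 3.** *For every $0<q<1$, the function $c_q$ rises strictly from $1/(2-q)$ to a single peak at $T^*(q)$ and then falls strictly.*

1. *For $q\le\frac12$, $T^*=T_c$.*
2. *For $q\le\frac13$ the peak is infinite. For $q>\frac13$, $c_q$ is continuous and*
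$$c_q\big|_{T=T_c}=\frac{4q}{(3-q)(3q-1)} .$$
3. *For $q>\frac12$, $(1-q)D_e<k_BT^*<\frac12D_e(1+\sqrt{2q-1})$. As $q\downarrow\frac12$,*
$$\frac{T^*}{T_c}-1\sim\frac{9\pi^2}{16}\Big(q-\frac12\Big)^2 .$$

## 4. Effect of Anharmonicity and Nonextensivity on the Schottky Anomaly

Convergence of $C_q$ to a curve with one peak does not prevent $C_q$ from having many. In this section we fix $s>1$ and count the peaks of the discrete problem as $x_e\to0$.

### 4.1. The main peak

Fix $\varepsilon\in(0,1)$ and $z_1\in(1,z^*)$. We claim that, for small $x_e$, there is exactly one peak with $z\ge\varepsilon$.

On compact subsets of $[z_1,\infty)$, each $R_a/(\lambda D_e^a)$ is a Riemann sum of a smooth function. Hence $D_e\Phi_s\to\Phi_s^{\rm cl}$ there, together with the first derivative. By (10) and (6), $\Phi_s$ has exactly one zero in $[z_1,\infty)$, and this zero tends to $z^*$.

On $[\varepsilon,z_1]$, suppose that $\Phi_s\le0$ at points $z_j\to z$ along a sequence $x_e\to0$. By (3), $R_a/(\lambda D_e^a)\to J_a(z)$ for $a=s-1,s,s+1$.

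For $a=s-2$, we write the normalized sum as the integral of a nonnegative step function of $y$. This function converges almost everywhere to $(z-1+y^2)_+^{s-2}$. By Fatou's lemma, the lower limit of the normalized sum is at least $J_{s-2}(z)$.

The sum $R_{s-2}$ enters (4) with a positive coefficient. Thus $\liminf D_e\Phi_s\ge\Phi_s^{\rm cl}(z)>0$, a contradiction. This proves the claim.

### 4.2. Oscillations at low temperature

It remains to treat small $z$. Set $\hbar\omega_0=1$ and define $\xi\in(0,\lambda)$ by $\mu=\xi-\xi^2/2\lambda$. The levels sit at $\xi=n+\frac12$, and $z\ge\xi/\lambda$. We have

$$
X_n=L\,w_n(1+\kappa w_n),\qquad w_n=\frac{\xi-n-\frac12}{\xi},\qquad L=\xi\Big(1-\frac\xi\lambda\Big),\qquad \kappa=\frac{\xi}{2(\lambda-\xi)} .
$$

The positive values of $\xi w_n$ are $\theta,\theta+1,\dots,\xi-\frac12$, where $\theta\in(0,1]$ is the position inside the cell. Put

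$$
\varphi_a(w)=w^a(1+\kappa w)^a,\qquad \rho_a=\frac{R_a}{\xi L^a}=\frac1\xi\sum_{w_n>0}\varphi_a(w_n).
$$

We use the following form of Navot's expansion [14], in which $\zeta(\cdot,\theta)$ is the Hurwitz zeta function. For $a>-1$, uniformly in $0\le\kappa\le\frac12$ and $0<\theta\le1$,

$$
\rho_a=\underbrace{\int_0^1\varphi_a\,dw-\frac{\varphi_a'(1)}{24\xi^2}}_{\tilde\rho_a}+\frac{\zeta(-a,\theta)}{\xi^{a+1}}+O(\xi^{-a-2}+\xi^{-4}). \tag{11}
$$

To check the uniformity, we split $\varphi_a$ into the powers $w^a,\dots,w^{a+4}$ and a remainder. For a pure power, the large-argument expansion of $\zeta$ [18] gives

$$
\frac1\xi\sum w_n^p=\frac{\zeta(-p,\theta)-\zeta(-p,\xi+\frac12)}{\xi^{p+1}}=\frac{\zeta(-p,\theta)}{\xi^{p+1}}+\frac1{p+1}-\frac{p}{24\xi^2}+O(\xi^{-4}).
$$

For $p>0$, $\zeta(-p,\theta)$ is bounded on $(0,1]$. The remainder, extended by zero to $w\le0$, has four continuous derivatives that are bounded uniformly in $\kappa$. The ordinary midpoint Euler–Maclaurin formula applies to it with error $O(\xi^{-4})$. This proves (11).

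Expanding in $\kappa$ and $\xi^{-2}$, we find for $a>0$

$$
\frac{a\tilde\rho_{a-1}}{\tilde\rho_a}=(a+1)(1-\kappa)+\frac{2\kappa}{a+2}+\frac{a(a+1)}{12\xi^2}+O(\kappa^2+\kappa\xi^{-2}+\xi^{-4}).
$$

The second difference of the explicit terms at $a=s$ is

$$
\frac{4\kappa}{P_s}+\frac1{6\xi^2},\qquad P_s=(s+1)(s+2)(s+3).
$$

The zeta terms in $\rho_{s-1}$, $\rho_s$ and $\rho_{s+1}$ are $O(\xi^{-s})$. The one in $\rho_{s-2}$ enters $L\Phi_s$ linearly, with coefficient $(s-1)/\rho_{s-1}\to s(s-1)$. Therefore

$$
\begin{aligned}
\xi^{s-1}L\,\Phi_s={}&\frac{2\xi^s}{P_s\lambda}\,(1+o(1))+\frac{\xi^{s-3}}6\,(1+o(1))\\
&+s(s-1)\,\zeta(2-s,\theta)\,(1+o(1))+o(1).
\end{aligned}\tag{12}
$$

Each $o(1)$ tends to zero, uniformly in $\theta$, as $\xi\to\infty$ and $\xi/\lambda\to0$.

The three terms come from anharmonicity, from the smooth quantum correction, and from the cutoff crossing individual levels. Only the last can be negative.

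### 4.3. The counting law

*Case $s>3$.* The zeta term in (12) is bounded, and the second term dominates it. So there are $\xi_0$ and $\varepsilon$, depending only on $s$, such that

$$
\Phi_s>0\qquad\text{for }\xi_0\le\xi\le\varepsilon\lambda. \tag{13}
$$

Result 2 and Section 4.1 give $M\le\xi_0+2$ for small $x_e$. For the remaining values of $x_e$, the bound $M\le N-1$ suffices.

*Case $1<s\le3$.* We need the shape of $\theta\mapsto\zeta(2-s,\theta)$, which follows from $\partial_\theta\zeta(\sigma,\theta)=-\sigma\zeta(\sigma+1,\theta)$ [18].

- For $1<s\le2$ it is decreasing, and it is positive near $\theta=0$. At $s=2$ it equals $\frac12-\theta$.
- For $2<s\le3$ it is concave, with equal limits at the two ends. At $\theta=\frac12$ it equals $(2^{2-s}-1)\zeta(2-s)>0$.

In both cases it is positive at some $\theta_0$. Its minimum is $\zeta(2-s)<0$, attained at $\theta=1$. As $\xi\to\infty$, the minimum over $\theta$ of the second and third terms of (12) together therefore tends to $-A_s$, where

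$$
A_s=s(s-1)\,|\zeta(2-s)|\quad(1<s<3),\qquad A_3=\tfrac12-\tfrac16=\tfrac13 .
$$

The first term of (12) equals $A_s$ at

$$
\xi_*=\big(P_sA_s\lambda/2\big)^{1/s}=o(\lambda).
$$

Given $\eta\in(0,1)$, choose $\xi_0$ large and $\varepsilon$ small. For small $x_e$, equation (12) then has two consequences.

- In every cell within $\xi_0\le\xi\le(1-\eta)\xi_*$, $\Phi_s$ is positive at $\theta_0$ and negative at $\theta=1$. Each such cell contains a peak.
- For $(1+\eta)\xi_*\le\xi\le\varepsilon\lambda$, $\Phi_s$ is positive, so there is no peak.

Result 2 allows at most $(1+\eta)\xi_*+1$ peaks below $(1+\eta)\xi_*$. Section 4.1 allows at most one with $\xi\ge\varepsilon\lambda$. Since $\eta$ is arbitrary, $M/\xi_*\to1$.

**Result 4.** *For $\frac12<q\le\frac34$, as $x_e\to0$,*

$$
M\sim\Big(\frac{K_q}{x_e}\Big)^{(1-q)/q},\qquad K_q=\tfrac14(s+1)(s+2)(s+3)A_s .
$$

*For each $q>\frac34$, $M$ is bounded uniformly in $x_e$. For every $q>\frac12$, the position of the last peak, in units of $T_c$, tends to $T^*(q)/T_c$. The positions of all other peaks, in the same units, tend to zero.*

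For example, $M\sim(15/x_e)^{1/2}$ at $q=\frac23$, and $M\sim(10/x_e)^{1/3}$ at $q=\frac34$.

### 4.4. The harmonic ladder at $q=4/5$

For $s>3$, any extra peak lies in the range $\xi\le\xi_0$, where the levels approach those of the harmonic oscillator. We now show that the harmonic ladder satisfies

$$
\Phi_4>0\qquad\text{for all }\mu>E_1. \tag{14}
$$

Suppose $k\ge2$ levels lie below $\mu$. The $X_n$ have unit spacing, and their mean satisfies $(k-1)/2<\bar X\le(k+1)/2$. Their variance is $\sigma^2=(k^2-1)/12$. Their fourth central moment is $\nu\sigma^4$, where

$$
\nu=\frac95-e,\qquad e=\frac{12}{5(k^2-1)} .
$$

Put $w=\bar X^2/\sigma^2$, so that $3\frac{k-1}{k+1}<w\le3\frac{k+1}{k-1}$. Then

$$
\begin{aligned}
R_2&=k\sigma^2(w+1),& R_3&=k\bar X\sigma^2(w+3),\\
R_4&=k\sigma^4(w^2+6w+\nu),& R_5&=k\bar X\sigma^4(w^2+10w+5\nu).
\end{aligned}
$$

Substitution in (4) gives $R_3R_4R_5\Phi_4=k^3\bar X\sigma^{10}\,\Pi$, with

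$$
\begin{aligned}
\Pi&=-2w^4+(36-12\nu)w^3-12\nu w^2+(20\nu^2-60\nu)w+30\nu^2\\
&=2(3-w)^3(w+\tfrac95)+12e\,h(w)+10e^2(2w+3),
\end{aligned}
$$

where $h(w)=w^3+w^2-w-9$.

For $k=2$ we have $\nu=1$, and $\Pi=2(w-1)^2(15+10w-w^2)$ is positive on $1<w\le9$.

For $k\ge3$ we have $e\le\frac3{10}$ and $w>\frac32$. There are three cases.

- If $w\le3$ and $h(w)\ge0$, all three terms of $\Pi$ are nonnegative and the last is positive.
- If $h(w)<0$, then $t=w-\frac32$ lies in $(0,\frac12)$, and
$$\Pi>2(3-w)^3(w+\tfrac95)+\tfrac{18}5h(w)=\tfrac{189}{40}-\tfrac{63}{10}t+36t^2+6t^3-2t^4>0 .$$
- If $w>3$, then $h(w)>0$. Also $e\ge(w-3)^2/(5w)$, because the right side increases with $w$ and equals $e$ at the largest allowed $w$. Hence
$$\Pi>\frac{2(w-3)^2}{5w}\,(w^3+12w^2+21w-54)>0 .$$

This proves (14).

### 4.5. The single-peak regime

We next pass from $s=4$ to larger $s$. For the moment the spectrum is arbitrary. Put $I_a=R_a/\Gamma(a+1)$, so that $b_a=I_{a-1}/I_a$. Euler's beta integral gives the standard identity [13]

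$$
\int_0^\infty I_a(\mu-t)\,t^{\alpha-1}dt=\Gamma(\alpha)\,I_{a+\alpha}(\mu)\qquad(\alpha>0). \tag{15}
$$

Let $v=I_5/I_4$. By (1), $v=(\mu-U_{4/5})/5$. So $v$ is linear on $(E_0,E_1]$, and above $E_1$ its second derivative has the sign of $-\Phi_4$.

Let $s>6$, and suppose that $\Phi_s(\mu_1)=0$ at some $\mu_1>E_1$. By (4), there are constants $d$ and $p$ with

$$
b_a(\mu_1)=d\,(a-5)+p\qquad\text{for }a=s-1,\ s,\ s+1 .
$$

We have $p>0$. If $d\le0$, then $p\ge b_s>0$. If $d>0$, then

$$
p>b_s-sd=\frac{s(s+1)W_s}{R_sR_{s+1}}>0 .
$$

For $0<t<\mu_1-E_0$, define

$$
\ell(t)=1-d\,t-p\,v(\mu_1-t),\qquad H(t)=I_4(\mu_1-t)\,\ell(t).
$$

By (15), for every $a>5$,

$$
\int H(t)\,t^{a-6}dt=\Gamma(a-5)\,I_a(\mu_1)\,\big[b_a(\mu_1)-d\,(a-5)-p\big]. \tag{16}
$$

Thus $H$ is orthogonal to $t^{s-7}$, $t^{s-6}$ and $t^{s-5}$. It does not vanish identically, since $v$ is not linear just above $E_1$, by (b).

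It follows that $\ell$ changes sign at least three times. Otherwise some polynomial of degree at most two would have the same sign as $\ell$, contradicting the orthogonality. We apply this fact twice.

*The harmonic ladder.* By (14), $v$ is concave. So $\ell$ is convex and changes sign at most twice. Hence $\Phi_s$ has no zero for $s>6$, and by (b) it is positive. For $s=5$ and $s=6$, positivity follows from (14), (7) and $G_s(E_1)=0$. The ladder therefore has $\Phi_s>0$ for all $\mu>E_1$ whenever $s\in\{4,5\}\cup[6,\infty)$.

Now fix such an $s$ and return to the Morse oscillator with small $x_e$. We have $\Phi_s>0$ in three ranges:

- On $(E_1,E_2]$, by (b).
- On the compact range $\frac52\le\xi\le\xi_0$. For $s>2$, $\Phi_s$ depends continuously on $\mu$ and on the levels, so it converges uniformly to its positive harmonic value.
- On $\xi_0\le\xi\le\varepsilon\lambda$, by (13).

With Section 4.1, $\Phi_s$ is positive up to the main peak and negative after it. Thus $M=1$.

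*Uniformity in $q$.* Let $x_0$ be such that the last conclusion holds for $s=4$ when $x_e<x_0$, and take any such $x_e$. Result 2 gives $M=1$ for $s=5,6,7$.

Let $s>7$, and let $\mu_1$ be a zero of $\Phi_s$. As a function of $\mu=\mu_1-t$, the function $\ell$ is first convex and then concave. Its signs, in order of increasing $\mu$, therefore form a subsequence of $(+,-,+,-)$. So $\ell$ has exactly three sign changes $t_1<t_2<t_3$, and $\ell\le0$ for $t<t_1$. By orthogonality,

$$
\int H\,t^{s-8}dt=\int H\,t^{s-8}\prod_{i=1}^3\Big(1-\frac t{t_i}\Big)dt<0 .
$$

For $a=s-2$, the bracket in (16) equals $\Phi_{s-1}(\mu_1)$. Hence $\Phi_{s-1}(\mu_1)<0$, and (7) gives $G_s'(\mu_1)<0$. Every zero of $G_s$ above $E_1$ is thus a downward crossing, so there is only one.

**Result 5.** *There is $x_0>0$, independent of $q$, such that $C_q$ has exactly one peak whenever $x_e<x_0$ and $q\in\{\frac45,\frac56,\frac67\}\cup[\frac78,1)$. For $\frac67<q<\frac78$ the same holds with $x_0$ depending on $q$.*

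## 5. Observable Effects of the Deformation

For $q\le\frac12$ the specific heat resolves the whole spectrum, with one peak for each excited level. For the value $x_e=0.01$ used in [12] and $q=0.3$, the exact $C_q$ has 49 divergences. A measurement with finite temperature resolution records difference quotients of $U_q$. In the deep-well limit these converge to averages of $c_q$, whose peak is at $(1-q)D_e/k_B$.

For $\frac12<q\le\frac34$, the extra peaks are ripples that end near $k_BT=(1-q)\hbar\omega_0\xi_*$. They are spaced by approximately $(1-q)\hbar\omega_0/k_B$. Anharmonicity is what ends them. Indeed, the harmonic oscillator corresponds to $\kappa=0$, where (12) gives infinitely many peaks. By contrast, Section 4.5 shows that the harmonic specific heat increases strictly above the first excited level for $q\ge\frac67$.

The analysis also covers the ordinary average $\sum_np_nE_n$. This equals the expression for $U_q$ in (1) with $s$ replaced by $1/(1-q)$. The counting results apply with that exponent. Thus the number of peaks grows like $x_e^{-(1-q)}$ for $q\le\frac23$ and is bounded for $q>\frac23$. It equals one for $q\ge\frac56$ and small $x_e$.

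## 6. Conclusion and Discussion

We have obtained the Tsallis partition function of the Morse oscillator at all temperatures, with an optimal uniform error bound. We have also shown that the Schottky anomaly observed in [12] changes character at three values of $q$:

- At $q=\frac13$, the deep-well peak becomes finite.
- At $q=\frac12$, that peak leaves $T_c$, and the number of quantum peaks ceases to be proportional to $N$.
- Beyond $q=\frac34$, the number of quantum peaks is bounded.

The following questions remain open.

- For $\frac34<q<\frac67$, apart from $q=\frac45$ and $q=\frac56$, we prove only that $M$ is bounded. A single peak cannot hold throughout this interval. At $s=3$ the harmonic $\Phi_s$ takes negative values, and by continuity it still does for $s$ slightly above $3$.
- The constant $x_0$ is not explicit, and uniqueness of the peak at strong anharmonicity is not proved.
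- The decrease of $T^*(q)$ with $q$, found numerically in [12], is established here for the deep-well curve only when $q\le\frac12$.
- We have not treated the unnormalized average, the Lagrange temperature of [2], or the solid-state model of [12].
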